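\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ipr}[1]{\left\langle#1\right\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Polynomial bases of minimal degree]{Polynomial bases of minimal degree in weighted $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

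\begin{abstract}
For $1<p<\infty$, we solve Ul'yanov's problem on the smallest possible degrees of a polynomial Schauder basis for the class of spaces $L^p(\mu)$, where $\mu$ is a measure on $[-1,1]$ with $\mu'>0$ almost everywhere. A basis with $\deg P_n\le n+o(n)$ always exists. For $p\ne2$, no fixed sequence can serve as the error term, even for weights $w\ge1$ with $e^w$ integrable. For a certain atomic measure, $n+o(n)$ is itself unattainable. As an application, we obtain weights that admit no operators of de la Vall\'ee Poussin type.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orthogonal polynomials in $L^p$}\label{sec-op}
Let $\mu$ be a finite positive Borel measure on $[-1,1]$ with infinite support, and let $\cp_n$ be the space of polynomials of degree at most $n$. The orthonormal polynomials of $\mu$ form a basis of $L^2(\mu)$ with exactly one element of each degree. Their partial sum operators are the orthogonal projections onto the spaces $\cp_n$.

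For the Chebyshev weight, M.~Riesz's theorem shows that the same polynomials are a basis of $L^p(\mu)$ for $1<p<\infty$. This is exceptional. The Legendre polynomials are a basis of $L^p(dx)$ precisely when $\frac43<p<4$ (see \cite{Pollard,NewmanRudin}), and there are strong necessary conditions for general measures (\cite{MNT}). Even a weight bounded below by the Chebyshev weight can have orthonormal polynomials that are unbounded in $L^p$ for every $p>2$ (\cite{NevaiShi}).

One can often recover a basis by abandoning orthogonality with respect to $\mu$. For instance, the Jacobi polynomials with both parameters equal to $\frac2p-1$ are a basis of $L^p(dx)$ (\cite{Muckenhoupt}). The Chebyshev polynomials are a basis of $L^p(w\,dx)$ whenever $w(\cos\theta)\abs{\sin\theta}$ is an $A_p$ weight (\cite{HMW}). The subject of this paper is how far such a repair can go for a general measure.

\subsection{The degrees of a polynomial basis}
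A sequence $\{P_n\}_{n=0}^\infty$ is a \emph{(Schauder) basis} of a Banach space if every element has a unique norm-convergent expansion $\sum c_nP_n$. The partial sum operators are then uniformly bounded projections.

Faber \cite{Faber} showed that $C[-1,1]$ has no basis of polynomials with $\deg P_n=n$. Foia\c s and Singer \cite{FoiasSinger} and Ul'yanov (see \cite{Ulyanov}) asked for the slowest possible growth of the degrees. After work of Temlyakov \cite{Temlyakov}, Bochkarev \cite{Bochkarev} and others, Privalov \cite{Privalov1,Privalov2} found the answer for continuous functions: $(1+\epsilon)n$ is attainable for each $\epsilon>0$, while $n+o(n)$ is not. Orthogonal bases with this growth were constructed by Lorentz and Sahakian \cite{LorentzSahakian} in the periodic case, and by Skopina \cite{Skopina} on the interval.

In $L^p(\mu)$ with $1<p<\infty$, the positive results of Section~\ref{sec-op} give $\deg P_n=n$ for special weights. As far as we know, no measure was known for which this is impossible, and no bound for the degrees was known for general weights.

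\subsection{Notation and conventions}
\begin{enumerate}[wide]
\item Scalars are complex, $1<p<\infty$, and $q=p/(p-1)$. We write $L^p(w)$ for $L^p([-1,1],w\,dx)$, and $\mu'$ for the density of the absolutely continuous part of $\mu$.
\item For a Banach space $X$, the space $X^k$ carries the norm $(\sum_j\norm{x_j}^p)^{1/p}$.
\item If $V\subset X$ is finite dimensional, $\lambda(V,X)$ is the infimum of the norms of the projections from $X$ onto $V$.
\item On $\R$ we set $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$, and call $\supp\widehat f$ the \emph{spectrum} of $f$. The Fourier projection onto a set $I$ is $\Delta_I$. The uncentered Hardy--Littlewood maximal operator is $M$.
\end{enumerate}

\subsection{Minimal growth in weighted spaces}
Our first result says that a very mild condition on $\mu$ allows slower growth than is possible for continuous functions.

\begin{theorem}\label{thm-exist}
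Let $1<p<\infty$ and suppose that $\mu'>0$ almost everywhere on $[-1,1]$. Then $L^p(\mu)$ has a basis of polynomials with $\deg P_n\le n+o(n)$.
\end{theorem}

For $p\neq2$ nothing more can be said about the error term. We deduce this from a statement about arbitrary operators.

\begin{theorem}\label{thm-operators}
Let $0\le r_N=o(N)$. There is a weight $w\ge1$ with $\int_{-1}^1e^w\,dx<\infty$ such that the following holds for every $p\ne2$ and every integer $K\ge1$. Suppose that for each large $N$, the operator $\bm T_N:L^p(w)\to\cp_{KN}$ is the identity on a subspace of codimension at most $r_N$ in $\cp_N$. Then
\[
\limsup_{N\to\infty}\norm{\bm T_N}_{L^p(w)\to L^p(w)}=\infty.
\]
\end{theorem}

\begin{corollary}\label{cor-basis}
Let $0\le r_n=o(n)$. There is a weight $w\ge1$ with $e^w$ integrable such that for every $p\ne2$:
\begin{enumerate}
\item $L^p(w)$ has no basis of polynomials with $\deg P_n\le n+r_n$ for all large $n$.
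\item There are no constants $C,K$ and linear maps $\bm T_N:L^p(w)\to\cp_{KN}$ such that $\norm{f-\bm T_Nf}\le C\dist(f,\cp_N)$ for all $f$ and $N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm-operators} to $r_N'=\max_{n\le N}\lceil r_n\rceil=o(N)$. For a basis as in (1) and large $N$, the polynomials $P_0,\dots,P_{N-r'_N}$ span a subspace of codimension $r_N'$ in $\cp_N$. The partial sum operators onto these subspaces are uniformly bounded, which is a contradiction. Maps as in (2) would fix $\cp_N$ and have norm at most $1+C$.
\end{proof}

Without the hypothesis on $\mu'$, Privalov's obstruction returns.

\begin{theorem}\label{thm-atomic}
There is a finite, purely atomic measure $\mu$ with support $[-1,1]$ such that for every $p\ne2$, every basis of polynomials of $L^p(\mu)$ satisfies $\limsup_{n\to\infty}(\deg P_n)/n>1$.
\end{theorem}

Theorems~\ref{thm-operators} and~\ref{thm-atomic} are proved in Section~\ref{sec-lower}, using a finite dimensional example from Section~\ref{sec-finite}. Theorem~\ref{thm-exist} is proved in Section~\ref{sec-exist}, using estimates on the line from Section~\ref{sec-line}. Section~\ref{sec-compare} discusses the hypotheses and what remains open.

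\section{Finitely supported measures}\label{sec-finite}

\subsection{Templates}
\begin{definition}
A \emph{template} is a pair $(\nu,d)$, where $d\ge0$ is an integer and $\nu$ is a positive measure with rational masses, whose support is a finite set of more than $d$ rational points of $[-\frac12,\frac12]$.
\end{definition}

There are countably many templates. For each of them, $\cp_d$ is a subspace of $L^p(\nu)$. Set $\gamma=\frac12\big|\frac1p-\frac12\big|$.

\begin{proposition}\label{prop-template}
For each $p$ and each $m\ge1$, there is a template with $d=2^m-2$ and $\lambda(\cp_d,L^p(\nu))\ge\frac13m^\gamma$.
\end{proposition}

The proof has two steps. The first is a dyadic form of Rosenthal's uncomplemented diagonal subspace of $\ell^p\oplus\ell^2$ (\cite{Rosenthal}).

\subsection{A subspace built from Haar functions}
Let $\mathcal W$ be the set of words $I=(I_1,\dots,I_l)$ in the letters $\pm1$, of length $\abs I=l$ with $0\le l\le m$. Give $I$ the mass $2^{-\abs I}$. Words of length $m$ are \emph{leaves}, and the other $2^m-1$ words are \emph{nodes}.

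For a node $I$, let $\delta_I$ be the indicator of $\{I\}$. Define $h_I(\omega)=\omega_{\abs I+1}$ if $\omega$ is a leaf beginning with $I$, and $h_I=0$ elsewhere on $\mathcal W$. Put
\[
V=\operatorname{span}\{\delta_I+\eta h_I: I\text{ a node}\},\qquad \eta=m^{\frac1{2p}-\frac14}.
\]

\begin{lemma}\label{lem-haar}
$\lambda(V,L^p(\mathcal W))\ge\frac12m^\gamma$.
\end{lemma}
\begin{proof}
For $1\le l\le m$ let $e_l=\sum_{\abs I=l-1}\delta_I$ and $f_l=\sum_{\abs I=l-1}h_I$. These have norm $1$ in every $L^r(\mathcal W)$. The $e_l$ are disjointly supported, and the $f_l$ are orthonormal on the leaves, which form a probability space.

We have $e_l+\eta f_l\in V$. Checking on the spanning vectors shows that $\ipr{v,f_l}=\eta\ipr{v,e_l}$ for $v\in V$. So if $\bm S$ is a projection onto $V$, then
\begin{equation}\label{eq-trace}
m=\sum_l\ipr{\bm S(e_l+\eta f_l),e_l}
=\eta^{-1}\sum_l\ipr{\bm Se_l,f_l}+\eta\sum_l\ipr{\bm Sf_l,e_l}.
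\end{equation}
Both sums on the right are at most $m\norm{\bm S}$ in modulus.

Suppose $p\ge2$. The first sum is the average of $\ipr{\bm S\sum\epsilon_le_l,\sum\epsilon_lf_l}$ over all signs $\epsilon_l$. Since $q\le 2$, it is at most $m^{1/p+1/2}\norm{\bm S}$. Hence \eqref{eq-trace} gives $1\le2\eta\norm{\bm S}$.

If $p\le2$, the same averaging bounds the second sum by $m^{1/2+1/q}\norm{\bm S}$, and \eqref{eq-trace} gives $1\le2\eta^{-1}\norm{\bm S}$.
\end{proof}

\subsection{Realization by polynomials}
We now place the leaves on a finite Cantor set, with one node in each gap. Cantor measures with atoms in the gaps were used for the two-weight Hilbert transform by Lacey, Sawyer and Uriarte-Tuero \cite{LSU}, and for $p\ne2$ in \cite{ALSU}.

\begin{proof}[Proof of Proposition~\ref{prop-template}]
For $0<\theta<\frac13$, the points $t_I=\sum_{i\le\abs I}I_i\theta^i$, $I\in\mathcal W$, are distinct and lie in $[-\frac12,\frac12]$. Let $Q(x)=\prod(x-t_I)$, the product being over the nodes. Define
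\[
a_I=\frac1{\theta^{\abs I+1}Q'(t_I)}\quad\text{for a node }I,\qquad
a_\omega=\frac{\eta}{Q(t_\omega)}\quad\text{for a leaf }\omega.
\]
Let $\nu$ have mass $2^{-\abs I}\abs{a_I}^p$ at $t_I$, for each $I\in\mathcal W$. Then $\Psi f(I)=a_If(t_I)$ defines an isometry of $L^p(\nu)$ onto $L^p(\mathcal W)$.

As $I$ runs over the nodes, the polynomials $\theta^{\abs I+1}Q(x)/(x-t_I)$ form a basis of $\cp_d$. Their images under $\Psi$ are $\delta_I+\eta h_I^\theta$, where $h_I^\theta$ vanishes at the nodes and
\[
h^\theta_I(\omega)=\frac{\theta^{\abs I+1}}{t_\omega-t_I}.
\]
If $\omega$ begins with $I$, then $t_\omega-t_I=\omega_{\abs I+1}\theta^{\abs I+1}(1+O(\theta))$. Otherwise $\abs{t_\omega-t_I}\ge\theta^{\abs I}$. Thus $h_I^\theta\to h_I$ as $\theta\to0$.

The spaces $\Psi\cp_d$ are therefore graphs, over the functions on the nodes, of linear maps that converge to the map whose graph is $V$. Any limit of projections onto them is a projection onto $V$. By Lemma~\ref{lem-haar} and compactness, $\lambda(\cp_d,L^p(\nu))>\frac13m^\gamma$ for some small rational $\theta$. The inequality persists when the masses are replaced by sufficiently close rationals.
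\end{proof}

\section{Lower bounds for the degrees}\label{sec-lower}

\subsection{Copies of a template}
Fix a template $(\nu,d)$, and write $X=L^p(\nu)$ and $V=\cp_d\subset X$.

\begin{definition}\label{def-copies}
We say that $L^p(\mu)$ \emph{contains $k$ copies of the template between degrees $N$ and $N'$, with error $\epsilon$}, if there are linear contractions $\bm J:X^k\to L^p(\mu)$ and $\bm E:L^p(\mu)\to X^k$ with $\bm{EJ}=\bm I$, and a linear map $\bm U:V^k\to\cp_N$, such that
\begin{align}
\norm{\bm Uv-\bm Jv}&\le\epsilon\norm v, &&v\in V^k,\label{eq-copy1}\\
\dist(\bm EP,V^k)&\le\epsilon\norm P, &&P\in\cp_{N'}.\label{eq-copy2}
\end{align}
\end{definition}

Many copies make the obstruction of Section~\ref{sec-finite} stable under changes of small rank.

\begin{proposition}\label{prop-criterion}
Suppose that for each $i$, the space $L^p(\mu)$ contains $k_i$ copies of $(\nu,d)$ between degrees $N_i$ and $N_i'$, with error $\epsilon_i\to0$. Let $\bm T_i:L^p(\mu)\to\cp_{N_i'}$ be the identity on a subspace of codimension $r_i=o(k_i)$ in $\cp_{N_i}$. Then $\liminf\norm{\bm T_i}\ge\lambda(V,X)$.
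\end{proposition}
\begin{proof}
Passing to a subsequence, we may assume that $\norm{\bm T_i}$ has a finite limit. We suppress the index $i$. Write $\bm S=\bm{ETJ}$ as a $k\times k$ matrix of operators $\bm S_{jl}$ on $X$, and let $\overline{\bm S}=\frac1k\sum_j\bm S_{jj}$. Then $\|\overline{\bm S}\|\le\norm{\bm T}$, and by \eqref{eq-copy2},
\[
\dist(\overline{\bm S}f,V)\le\epsilon\norm{\bm T}\norm f,\qquad f\in X.
\]

By \eqref{eq-copy1}, the restriction of $\bm S-\bm I$ to $V^k$ is within $\epsilon(\norm{\bm T}+1)$ of $\bm R=\bm E(\bm T-\bm I)\bm U$. The operator $\bm R$ has rank at most $r$ and norm at most $(1+\epsilon)(\norm{\bm T}+1)$. For unit vectors $v\in V$ and $\alpha\in X'$, the scalar matrix $(\alpha(\bm R_{jl}v))$ has at most $r$ nonzero eigenvalues, each of modulus at most $\norm{\bm R}$. Its trace is therefore at most $r\norm{\bm R}$ in modulus. It follows that
\[
\|\overline{\bm S}v-v\|\le(\norm{\bm T}+1)\Big(\epsilon+(1+\epsilon)\frac rk\Big)\norm v,\qquad v\in V.
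\]
Hence every limit point of the operators $\overline{\bm S}$ is a projection from $X$ onto $V$.
\end{proof}

\subsection{Weights bounded from below}
\begin{proof}[Proof of Theorem~\ref{thm-operators}]
List the triples $(\nu,d,a)$, where $(\nu,d)$ is a template and $a>0$ is rational, so that each occurs infinitely often. At step $s\ge1$ we use the $s$-th triple to define $w$ on finitely many intervals inside $(2^{-s-1},2^{-s})$. Everywhere else, $w=1$.

Let $H_s$ be the maximum of $1$ and the values assigned before step $s$. Choose $\rho=\rho_s\le e^{-sH_s}$ so small that the intervals $[t,t+\rho]$, $t\in\supp\nu$, are disjoint, and that $\rho^{-a-2}\nu(t)\ge1$ for these $t$. Put $D=\rho^{-d-1}>2$. For parameters $\kappa$ and $N$ to be chosen, set $k=\lfloor\kappa N\rfloor$, and for $1\le j\le k$ define
\[
x_j=2^{-s-1}+\frac{jD}N,\qquad
I_{j,t}=x_j+\frac\rho N[t,t+\rho],\qquad
w=\rho^{-a-2}\nu(t)\ \text{ on }I_{j,t}.
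\]
Let $\Omega_s$ be the union of these intervals. Its length is at most $\kappa\cdot\#\supp\nu$, and the values of $w$ on it do not depend on $\kappa$ or $N$. We can thus choose $\kappa>0$ so small that $\kappa D\le2^{-s-3}$ and, whatever $N$ is,
\begin{equation}\label{eq-mass}
\int_{\Omega_s}e^w\,dx\le\frac{2^{-s}}{N_{s-1}},
\end{equation}
where $N_0=1$. Finally choose an integer $N=N_s>\max(N_{s-1},d+2)$ so large that $k=k_s\ge s(1+r_N)$. The intervals $I_j=[x_j-\frac1N,x_j+\frac1N]$ are then disjoint and lie in $(2^{-s-1},2^{-s})$. This defines $w\ge1$, and $e^w$ is integrable by \eqref{eq-mass}.

Now fix $p\ne2$, a template $(\nu,d)$, and a rational $a$ with
\begin{equation}\label{eq-a}
d<\frac ap<d+1.
\end{equation}
Let $s\to\infty$ through the steps that use this triple. We claim that $L^p(w)$ contains $k_s$ copies of the template between degrees $N_s$ and $sN_s$, with error $o(1)$. Since the template is arbitrary, the theorem then follows from Propositions~\ref{prop-criterion} and~\ref{prop-template}. Below, $C$ depends only on $p$, $\nu$ and $d$.

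Put $c=(\rho^{-a}/N)^{1/p}$, so that $\int_{I_{j,t}}w=c^p\nu(t)$. Let $\bm Jf$ equal $c^{-1}f_j(t)$ on $I_{j,t}$ and zero off $\Omega_s$. Let $(\bm EF)_j(t)$ be $c$ times the mean of $F$ over $I_{j,t}$. These maps are contractions, and $\bm{EJ}=\bm I$.

We first check \eqref{eq-copy2}. Let $P\in\cp_{sN}$, and let $\pi_j$ be its Taylor polynomial of degree $d$ at $x_j$. The mean of $\pi_j$ over $I_{j,t}$ is a polynomial of degree at most $d$ in $t$. On $I_{j,t}$ we have
\[
\abs{P-\pi_j}\le\Big(\frac\rho N\Big)^{d+1}\sup_{I_j}|P^{(d+1)}|,
\]
and
\[
\sup_{I_j}|P^{(d+1)}|\le CN^{1/p}\Big(\|P^{(d+1)}\|_{L^p(I_j,dx)}+N^{-1}\|P^{(d+2)}\|_{L^p(I_j,dx)}\Big).
\]
Bernstein's inequality in $L^p$ (see \cite{DitzianTotik}) gives $\|P^{(l)}\|_{L^p(0,1/2)}\le C_l(sN)^l\norm P_{L^p(-1,1)}$. Summing over $j$ and using $w\ge1$, we get
\[
\dist(\bm EP,V^k)\le Cs^{d+2}\rho^{\,d+1-a/p}\norm P_{L^p(w)}.
\]
The coefficient is $o(1)$ by \eqref{eq-a} and the choice of $\rho$.

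For \eqref{eq-copy1}, let $n$ be the largest odd integer with $n(d+2)\le N$, and set
\[
\Phi(x)=\left(\frac{\sin(n\arcsin(x/2))}{nx/2}\right)^{d+2}.
\]
This is a polynomial of degree at most $N-d$. It satisfies $\abs{\Phi(x)}\le C(1+N\abs x)^{-d-2}$ on $[-2,2]$, and $\Phi(x)=1+O(\rho)$ for $\abs x\le\rho/N$. For $v\in V^k$ define
\[
\bm Uv(x)=c^{-1}\sum_{j=1}^kv_j\Big(\frac{N(x-x_j)}\rho\Big)\Phi(x-x_j).
\]
Then $\bm Uv\in\cp_N$, and on $[-1,1]$ its $j$-th term is bounded by
\begin{equation}\label{eq-term}
Cc^{-1}\rho^{-d}\norm{v_j}(1+N\abs{x-x_j})^{-2}.
\end{equation}
We estimate the $L^p(w)$-norm of $\bm Uv-\bm Jv$ on three sets.
\begin{enumerate}[wide]
\item On $I_{i,t}$, the $i$-th term differs from $c^{-1}v_i(t)$ by at most $C\rho c^{-1}\norm{v_i}$. For $j\ne i$ we have $1+N\abs{x-x_j}\ge D\abs{i-j}$ there. By \eqref{eq-term} and Young's inequality, the norm over $\Omega_s$ is at most $C(\rho+\rho^{-d}D^{-2})\norm v$.
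\item Off $\bigcup_{s'\ge s}\Omega_{s'}$ we have $w\le H_s$. By \eqref{eq-term}, the norm over this set is at most $CH_sc^{-1}\rho^{-d}N^{-1/p}\norm v=CH_s\rho^{\,a/p-d}\norm v$.
\item By \eqref{eq-term} and \eqref{eq-a}, $\abs{\bm Uv}\le CN^{1/p}\norm v$ on $[-1,1]$. By \eqref{eq-mass}, the set $\bigcup_{s'>s}\Omega_{s'}$ has $w$-measure at most $2^{-s}/N$. The norm over it is thus at most $C2^{-s/p}\norm v$.
\end{enumerate}
Each of these bounds is $o(1)\norm v$, which proves the claim.
\end{proof}

\subsection{An atomic measure}
In the last proof, the ratio $k_s/N_s$ had to tend to zero. Atoms can be removed exactly by zeros of polynomials, and this lets us keep the ratio bounded below for each template.

\begin{proof}[Proof of Theorem~\ref{thm-atomic}]
List the templates so that each occurs infinitely often. At step $s\ge2$, let $(\nu,d)$ be the next template and let $\mathcal A$ be the finite set of atoms already placed. Choose $k\ge\#\mathcal A+s$ distinct points $x_j\in(-1,1)\setminus\mathcal A$ that are $\frac1s$-dense in $[-1,1]$. Set
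\[
N=\#\mathcal A+k(d+1)-1\le(d+2)k.
\]
For $v\in V^k$ and $\rho>0$, Hermite interpolation gives a unique $\bm U_0v\in\cp_N$ that vanishes on $\mathcal A$ and has the same $d$-jet as $v_j((x-x_j)/\rho)$ at each $x_j$. Every element of $\cp_N$ vanishing on $\mathcal A$ arises in this way. The coefficients of $\bm U_0v$ are $O(\rho^{-d}\norm v)$ as $\rho\to0$, so Taylor's formula gives
\[
\bm U_0v(x_j+\rho t)=v_j(t)+O(\rho\norm v),\qquad t\in\supp\nu.
\]
Fix $\rho$ so small that the points $x_j+\rho t$ are distinct points of $(-1,1)\setminus\mathcal A$, and that the error has norm at most $\norm v/s$ in $X^k$ for all $p\le s$.

Place the mass $\tau\nu(t)$ at $x_j+\rho t$. Let $\bm E$ be $\tau^{1/p}$ times restriction to the new atoms, let $\bm J$ be $\tau^{-1/p}$ times extension by zero, and let $\bm U=\tau^{-1/p}\bm U_0$. Thus $\norm{\bm{EU}v-v}\le\norm v/s$ for $p\le s$.

For $P\in\cp_N$, let $P_0$ be its interpolant on $\mathcal A$ of degree less than $\#\mathcal A$, with $P_0=0$ if $\mathcal A$ is empty. Then $\sup_{[-1,1]}\abs{P_0}\le C\norm P_{L^p(\mu)}$, where $C$ depends only on the earlier steps. Choose $\tau>0$ so small that:
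\begin{enumerate}
\item the new atoms have total mass at most $2^{-s}$;
\item $\norm{\bm EP_0}\le\norm P/s$ for all $P\in\cp_N$ and $p\le s$;
\item for each earlier step $s'$ and each $p\le s'$, the map $\bm U$ of step $s'$ has norm at most $2^{-s}$ into $L^p$ of the new atoms.
\end{enumerate}
This completes the construction of $\mu$.

Let $p\le s$. By (3), condition \eqref{eq-copy1} holds at step $s$ with error $1/s+2^{-s}$. If $P\in\cp_N$, write $P=P_0+\bm Uv$. Then $\norm{\bm{EU}v}\le2\norm P$, so $\norm v\le4\norm P$ and $\norm{\bm EP-v}\le5\norm P/s$. This is \eqref{eq-copy2} with $N'=N$.

Suppose that $p\ne2$ and that $L^p(\mu)$ has a basis with $\deg P_n\le n+o(n)$. As in Corollary~\ref{cor-basis}, we obtain uniformly bounded projections onto subspaces of codimension $o(N)$ in $\cp_N$. Along the steps that use a fixed template, this codimension is $o(k)$. Propositions~\ref{prop-criterion} and~\ref{prop-template} give a contradiction.
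\end{proof}

\section{Band-limited systems on the line}\label{sec-line}

Band-limited wavelets and wavelet packets were applied to polynomial bases in \cite{OffinOskolkov,LorentzSahakian}. We need a variant in which the frequency bands become relatively narrower and the spatial positions are selected freely, while the $L^p$-bounds stay uniform. In this section $\norm\cdot_p$ is the norm of $L^p(\R)$.

\subsection{Windows and stages}
Fix a smooth nondecreasing function $\Theta$ that equals $0$ on $(-\infty,\frac13]$ and $\frac\pi2$ on $[\frac23,\infty)$. For an integer $L\ge2$, put $\beta=1/(L+1)$ and $h=2\pi/(1-\beta)$. Define a window of Meyer type by
\[
\widehat g(\xi)=\sqrt h\,\sin\Theta\Big(\frac\xi\beta\Big)\cos\Theta\Big(\frac{\xi-1+\beta}\beta\Big).
\]
The spectrum of $g$ lies in $[\frac\beta3,1-\frac\beta3]$, and $\widehat g$ has total variation $2\sqrt h$. Since $\sum_n|\widehat g(\xi+2\pi n/h)|^2=h$, the translates $g(\cdot-jh)$ are orthonormal. Integration by parts gives
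\begin{equation}\label{eq-decay}
\abs{g(x)}+\abs{g'(x)}\le C_rL^r(1+\abs x)^{-r},\qquad r=0,1,2,\dots.
\end{equation}

\begin{definition}
A \emph{stage} is a triple $(N,L,A)$, where $N>0$, $L\ge2$ is an integer and $A\subset\Z$ is finite. With $B=N/L$, its functions are
\[
\psi_{j,k}(x)=B^{1/2}e^{ikBx}g(Bx-jh),\qquad j\in A,\quad k\in\Z\cap\big([-L^2,-L)\cup[L,L^2)\big).
\]
The \emph{cell} of $\psi_{j,k}$ is $[jh/B,(j+1)h/B]$, and its \emph{band} is $(kB,(k+1)B)$. A sequence of stages $(N_s,L_s,A_s)$, $s\ge0$, is \emph{admissible} if $N_{s+1}=L_sN_s$ and $L_{s+1}\in\{L_s,L_s+1\}$.
\end{definition}

Each function has spectrum in its band, and the bands of stage $s$ tile the set $\{N_s<\abs\xi<N_{s+1}\}$ up to endpoints. So the functions of an admissible sequence are orthonormal. We enumerate them as $\psi_0,\psi_1,\dots$, taking the bands in order of distance from $0$, the positive one first, and ordering each band by $j$. Let $\Pi_s$ be the orthogonal projection onto the functions of stage $s$.

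\subsection{$L^p$-boundedness of partial sums}

\begin{proposition}\label{prop-line}
There is a constant $C_p\ge1$, depending only on $p$, such that for every admissible sequence of stages,
\[
\Big\|\sum_{n\le m}\ipr{f,\psi_n}\psi_n\Big\|_p\le C_p\norm f_p,\qquad m\ge0.
\]
Moreover, $\{\psi_n\}$ is a basis of its closed span $Y$ in $L^p(\R)$, and there is a projection $\Pi$ from $L^p(\R)$ onto $Y$ with $\norm\Pi\le C_p$.
\end{proposition}

We begin with a single stage, using Walnut's representation \cite{Walnut} of Gabor sums.

\begin{lemma}\label{lem-stage}
For any $N$ and $L$, any finite $A\subset\Z$ and any interval of integers $\mathcal K$, the orthogonal projection onto the span of $\{\psi_{j,k}:j\in A,\ k\in\mathcal K\}$ has $L^p$-norm bounded in terms of $p$ alone.
\end{lemma}
\begin{proof}
By dilation we may take $B=1$. The projection is $\bm T\Delta_I$, where $I$ is an interval and $\bm T$ is the projection corresponding to $\mathcal K=\Z$. By M.~Riesz's theorem, it suffices to bound $\bm T$. Summing the Fourier series in $k$ gives
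\[
\bm Tf(x)=2\pi\sum_{j\in A}g(x-jh)\sum_{n\in\Z}\overline{g(x+2\pi n-jh)}\,f(x+2\pi n).
\]
So on the sequence $(f(x+2\pi n))_n$, the operator acts as $2\pi G_x1_AG_x^*$, where $G_x$ is the matrix $(g(x+2\pi n-jh))_{n,j}$. It is enough to bound $G_x$ on $\ell^r$ for $r=p,q$, uniformly in $x$ and $L$.

Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $[0,1]$, so that $g=\phi*g*\phi$. Then $G_x$ is the composition of the maps
\[
c\mapsto\sum_jc_j\phi(\cdot-jh),\qquad F\mapsto g*F,\qquad F\mapsto(\phi*F(x+2\pi n))_n.
\]
Since $2\pi\le h\le3\pi$, the first is uniformly bounded from $\ell^r$ to $L^r$. The third is uniformly bounded from $L^r$ to $\ell^r$. The second is a multiplier of variation $2\sqrt h$, so M.~Riesz's theorem bounds it on $L^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-line}]
A partial sum operator is of the form $\bm S=\sum_{s<s_0}\Pi_s$ plus at most three projections covered by Lemma~\ref{lem-stage}. As $\bm S$ is an orthogonal projection, it suffices to bound it for $p>2$.

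Since $N_{s+1}\ge2N_s$, the Littlewood--Paley inequality holds with a uniform constant for the Fourier projections $\Delta_s$ onto $\{N_s<\abs\xi<N_{s+1}\}$. Let $f^*=\sup_s\abs{\Pi_sf}$. Using $\Pi_s=\Pi_s\Delta_s$ and Lemma~\ref{lem-stage}, we find
\begin{equation}\label{eq-sup}
\norm{f^*}_p^p\le C\sum_s\norm{\Delta_sf}_p^p\le C\Big\|\Big(\sum_s\abs{\Delta_sf}^2\Big)^{1/2}\Big\|_p^p\le C\norm f_p^p.
\end{equation}
By \eqref{eq-decay} with $r=2$, the kernel $K_s$ of $\Pi_s$ satisfies
\begin{equation}\label{eq-kernel}
\abs{K_s(x,y)}\le\frac{CL_s^6B_s}{(1+B_s\abs{x-y})^2},\qquad
\abs{\partial_xK_s(x,y)}\le\frac{CL_s^8B_s^2}{(1+B_s\abs{x-y})^2}.
\end{equation}

Let $I$ be an interval containing a point $x_0$, and let $t$ be the least index with $N_t\abs I>1$. We estimate the mean oscillation of $\bm Sf$ on $I$ by splitting the stages into three groups.
\begin{enumerate}[wide]
\item If $s\le t-9$, then $N_s\abs I\le N_s/N_{t-1}\le L_s^{s-t+1}$. By \eqref{eq-kernel}, the oscillation of $\Pi_sf$ on $I$ is at most
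\[
CL_s^7N_s\abs I\,Mf(x_0)\le C2^{s-t}Mf(x_0).
\]
\item The stages with $t-8\le s\le t+7$ contribute at most $CMf^*(x_0)$.
\item The stages with $s\ge t+8$ sum to an orthogonal projection. Applied to $f1_{3I}$, it contributes at most $C(M\abs f^2(x_0))^{1/2}$. On $I$, \eqref{eq-kernel} gives
\[
|\Pi_s(f1_{\R\setminus3I})|\le\frac{CL_s^7}{N_s\abs I}Mf(x_0)
\le\frac{CL_s^7}{L_t\cdots L_{s-1}}Mf(x_0)\le C2^{t-s}Mf(x_0).
\]
In the last step we used $L_{s-i}\ge2^{-i}L_s$ for $1\le i\le7$.
\end{enumerate}
The sharp maximal function of $\bm Sf$ is therefore at most $C(M\abs f^2)^{1/2}+CMf^*$. Since $\bm Sf\in L^p$, the Fefferman--Stein inequality (\cite[Chapter~IV]{Stein}) bounds $\norm{\bm Sf}_p$ by a constant times the $L^p$-norm of this function. Now \eqref{eq-sup} proves the estimate.

For $f\in C_c(\R)$, the partial sums converge in $L^2$ and are bounded in every $L^r$, $1<r<\infty$. They thus converge in $L^p$. By density they converge for all $f\in L^p$, and the limit defines $\Pi$.
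\end{proof}

\subsection{A trace inequality}
The constant in the next estimate is allowed to depend on $L$.

\begin{proposition}\label{prop-trace}
For each $L\ge2$ there is a constant $C_{L,p}$ with the following property. Let $\sigma$ be a finite positive measure on $\R$ and let $G$ be a nonempty compact set, such that $\sigma(I)\le\eta\abs I$ for every open interval $I$ meeting $G$. Suppose that in an admissible sequence, all cells of the stages with $L_s=L$ meet $G$. Then every finite linear combination $F$ of the functions of these stages satisfies
\[
\norm F_{L^p(\sigma)}\le C_{L,p}\,\eta^{1/p}\norm F_p.
\]
\end{proposition}
\begin{proof}
Here constants depend on $L$ and $p$. Covering subsets of $G$ by intervals shows that $\sigma|_G\le\eta\,dx$. It remains to integrate over the points $y$ with $d(y)=\dist(y,G)>0$. We claim that
\begin{equation}\label{eq-pointwise}
\abs{F(y)}\le CMF(x)\qquad\text{whenever }\abs{x-y}\le d(y)/2.
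\end{equation}
We will use the elementary estimate
\begin{equation}\label{eq-peetre}
\int\frac{N\abs{F(u)}}{(1+N\abs{y-u})^2}\,du\le C(1+N\abs{x-y})^2MF(x).
\end{equation}

Write $F=\sum\Pi_sF$, summing over finitely many stages with $L_s=L$. Suppose that some of them have $N_sd(y)\le1$, and let $t$ be the last one. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ for $\abs\xi\le1-\beta/(3L^2)$. Then $\sum_{s\le t}\Pi_sF$ is obtained from $F$ by the multiplier $\chi(\xi/N_{t+1})$. Since $N_{t+1}\abs{x-y}\le L$, its value at $y$ is at most $CMF(x)$ by \eqref{eq-peetre}.

For the other stages, put $y_j=jh/B_s$ for $j\in A_s$. The cells meet $G$, so $1+N_sd(y)\le C(1+N_s\abs{y-y_j})$. By \eqref{eq-decay},
\begin{align*}
\abs{K_s(y,u)}&\le CN_s\sum_{j\in A_s}(1+N_s\abs{y-y_j})^{-7}(1+N_s\abs{u-y_j})^{-2}\\
&\le CN_s(1+N_sd(y))^{-3}(1+N_s\abs{y-u})^{-2}.
\end{align*}
Hence \eqref{eq-peetre} gives $\abs{\Pi_sF(y)}\le C(N_sd(y))^{-1}MF(x)$. Summing over the stages with $N_sd(y)>1$ proves \eqref{eq-pointwise}.

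If $\abs{x-y}\le d(y)/2$, then $\abs{x-y}\le d(x)\le\frac32d(y)$. The interval $[x-d(x),x+d(x)]$ meets $G$, so its $\sigma$-measure is at most $2\eta d(x)$. Averaging the $p$-th power of \eqref{eq-pointwise} in $x$ and applying Tonelli's theorem, we obtain
\[
\int_{\R\setminus G}\abs F^pd\sigma
\le C\int_{\R\setminus G}\frac1{d(y)}\int_{\abs{x-y}\le d(y)/2}MF(x)^p\,dx\,d\sigma(y)
\le3C\eta\norm{MF}_p^p.
\]
The maximal theorem finishes the proof.
\end{proof}

\section{Bases of asymptotically minimal degree}\label{sec-exist}

\subsection{A complemented sequence of polynomials}

\begin{proposition}\label{prop-sequence}
If $\mu'>0$ almost everywhere, then some complemented subspace of $L^p(\mu)$ has a basis of polynomials $\{u_n\}$ with $\deg u_n\le n+o(n)$.
\end{proposition}
\begin{proof}
By the cosine substitution, we may take $\mu$ to be a measure on $[0,\pi]$ and work with cosine polynomials. Write $d\mu=w\,dx+d\mu_{\rm sing}$. Choose a Borel set of full Lebesgue measure in $[0,\pi]$ that is $\mu_{\rm sing}$-null and on which $0<w<\infty$. Let $v=w^{-1/p}$ on this set and $v=0$ elsewhere. Then $v\in L^p(\mu)$ and
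\[
\norm{vF}_{L^p(\mu)}=\norm F_{L^p(0,\pi)},\qquad F\in L^p(\R).
\]
Define a contraction $\bm R:L^p(\mu)\to L^p(\R)$ by $\bm Rf=w^{1/p}f$, extended by zero. Then $\bm R(vF)=1_{[0,\pi]}F$. We will construct a small perturbation of $F\mapsto vF$ that sends each $\psi_n$ to a polynomial.

Let $\delta=1/(4C_p^2)$, with $C_p$ as in Proposition~\ref{prop-line}. For each $L\ge2$, choose $\eta_L>0$ with $C_{L,p}\eta_L^{1/p}\le\delta2^{-L}$. By density, there is a cosine polynomial $Q_L$ such that the measure
\[
d\sigma_L=\abs{Q_L-v}^p\,d\mu
\]
has total mass at most $\eta_L/L$. Let $G_L$ be the set of $x\in[\frac1L,\pi-\frac1L]$ such that $\sigma_L(I)\le\eta_L\abs I$ for every open interval $I$ containing $x$. This set is compact, and the weak type inequality for $M$ gives $\abs{G_L}\ge\pi-4/L$. Given $N$ and $L$, we always let $A$ consist of all $j$ whose cells meet $G_L$.

For a function $\psi$ of such a stage, Poisson summation shows that
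\[
\psi^\sharp(x)=\sum_{n\in\Z}\big(\psi(2\pi n+x)+\psi(2\pi n-x)\big)=\frac1\pi\sum_{l\in\Z}\widehat\psi(l)\cos lx
\]
is a cosine polynomial. Put
\[
\epsilon(\psi)=\norm\psi_q\Big(\|Q_L(\psi^\sharp-\psi)\|_{L^p(\mu)}+\norm\psi_{L^p(\R\setminus[0,\pi])}\Big).
\]
Fix $L$ and let $N\to\infty$. The stage has $O(N)$ functions, and their cells are eventually at distance at least $1/(2L)$ from $\R\setminus(0,\pi)$. For $x\in[0,\pi]$, the difference $\psi^\sharp(x)-\psi(x)$ involves only values of $\psi$ outside $(0,\pi)$. So \eqref{eq-decay} gives $\epsilon(\psi)=O(N^{-2})$, and the sum of $\epsilon(\psi)$ over the stage is $O(N^{-1})$. Consequently there is a positive threshold $N_L^*\ge L\deg Q_L$ such that
\begin{equation}\label{eq-tails}
\sum\epsilon(\psi)\le\delta2^{-L}\qquad\text{for all }N\ge N_L^*,
\end{equation}
the sum being over the functions of all the stages with parameters $(L^iN,L)$, $i\ge0$.

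Now set $L_0=2$, $N_0=N_2^*$ and $N_{s+1}=L_sN_s$. Let $L_{s+1}=L_s+1$ if $N_{s+1}\ge N^*_{L_s+1}$, and $L_{s+1}=L_s$ otherwise. This sequence is admissible, $L_s\to\infty$, and $N_s\ge N^*_{L_s}$ for every $s$. Let $\psi_n$, $Y$ and $\Pi$ be as in Proposition~\ref{prop-line}. Define a linear map on the span of the $\psi_n$ by
\[
\bm U\psi_n=u_n=Q_{L_s}\psi_n^\sharp\qquad\text{for $\psi_n$ in stage }s.
\]

Let $F$ be in this span, and let $F_L$ be its part in the stages with $L_s=L$. Then $\norm{F_L}_p\le2C_p\norm F_p$, and
\[
\bm UF_L-vF_L=(Q_L-v)F_L+\sum_\psi\ipr{F_L,\psi}Q_L(\psi^\sharp-\psi).
\]
The first term has norm $\norm{F_L}_{L^p(\sigma_L)}$, to which Proposition~\ref{prop-trace} applies. Together with \eqref{eq-tails}, this gives
\[
\norm{\bm UF_L-vF_L}_{L^p(\mu)}+\norm{F_L}_{L^p(\R\setminus[0,\pi])}\le2\delta2^{-L}\norm{F_L}_p.
\]
Summing over $L\ge2$, we see that $\bm U$ extends to a bounded map $Y\to L^p(\mu)$, and that $\norm{\bm{RU}F-F}_p\le2\delta C_p\norm F_p$. Therefore $\bm W=\Pi\bm{RU}$ is within $\frac12$ of the identity of $Y$, and $\bm W^{-1}\Pi\bm R$ is a bounded left inverse of $\bm U$. So $\bm UY$ is complemented, and $\{u_n\}$ is a basis of it.

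It remains to count. The cells of stage $s$ cover $G_{L_s}$. Hence each symmetric pair of bands of this stage carries
\[
2\,\#A_s\ge\frac{2\abs{G_{L_s}}B_s}{h}=\frac{\abs{G_{L_s}}}\pi\cdot\frac{L_s}{L_s+1}\,B_s=(1-o(1))B_s
\]
functions. Suppose the band of $\psi_n$ is $\pm(\Lambda,\Lambda+B_s)$. The earlier positive bands tile $(N_0,\Lambda)$, so $n\ge(1-o(1))\Lambda$. On the other hand,
\[
\deg u_n\le\Lambda+B_s+\deg Q_{L_s}\le(1+2/L_s)\Lambda.
\]
Thus $\deg u_n\le n+o(n)$.
\end{proof}

\subsection{Completion to a basis}
We recall a structural result. By \cite{LindRos}, a complemented subspace of $L^p$ is an $\mathcal L_p$-space or is isomorphic to a Hilbert space. By \cite{JRZ}, every separable $\mathcal L_p$-space has a basis. Together these give the following.

\begin{proposition}[\cite{LindRos,JRZ}]\label{prop-jrz}
For $1<p<\infty$, every complemented subspace of a separable $L^p$-space has a (possibly finite) basis.
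\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
Let $\{u_n\}$ be given by Proposition~\ref{prop-sequence}, and let $Z$ be a closed complement of its closed span. By Proposition~\ref{prop-jrz}, $Z$ has a basis $\{z_i\}$. Any merger of these two sequences that preserves the order of each is a basis of $L^p(\mu)$.

Let $z_i^*$ be the coefficient functionals of $\{z_i\}$, extended by zero on the closed span of the $u_n$. Choose polynomials $y_i$ with $\sum_i\norm{z_i^*}\norm{y_i-z_i}<1$. The operator
\[
f\longmapsto f+\sum_iz_i^*(f)(y_i-z_i)
\]
is invertible, fixes each $u_n$, and sends $z_i$ to $y_i$. So any order-preserving merger of $\{u_n\}$ and $\{y_i\}$ is also a basis.

Put $y_i$ in position $n_i$, where $n_i\ge\deg y_i$ and $n_{i+1}\ge n_i+2$, and fill the other positions with the $u_n$. Each $u_n$ lands in a position at least $n$, so the resulting basis satisfies $\deg P_n\le n+o(n)$.
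\end{proof}

\section{Comparing polynomial bases with orthogonal expansions}\label{sec-compare}

\subsection{Failure of orthogonal expansions}
Suppose that $\mu'>0$ almost everywhere and that the orthonormal polynomials of $\mu$ are a basis of $L^p(\mu)$. It was shown in \cite{MNT} that $(\mu')^{1-r/2}(1-x^2)^{-r/4}$ must then be integrable for $r=p$ and $r=q$. For the weight $e^{-1/\abs x}$ this forces $p=2$. Theorem~\ref{thm-exist} nevertheless provides, for every $1<p<\infty$, a basis whose degrees obey asymptotically the same bound.

For the weights of Theorem~\ref{thm-operators}, the failure is not tied to orthogonality. When $p\ne2$, no choice of projections onto the spaces $\cp_N$ is uniformly bounded in $L^p(w)$.

\subsection{The role of the hypotheses}
If $1\le w\le C$, then $L^p(w)$ is $L^p(dx)$ with an equivalent norm. The Jacobi polynomials of Section~\ref{sec-op} then form a basis with $\deg P_n=n$. So the weight in Corollary~\ref{cor-basis} cannot be bounded.

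\begin{remark}
The weight can be as nearly bounded as one likes. In \eqref{eq-mass} one may replace $e^w$ by $w+\varphi(w)$, for any increasing $\varphi:[1,\infty)\to[0,\infty)$, with no other change in the proof. \hfill$\lozenge$
\end{remark}

Theorem~\ref{thm-exist} and Corollary~\ref{cor-basis} determine the optimal bound for the class of measures with $\mu'>0$ almost everywhere. For arbitrary measures we have only the lower bound of Theorem~\ref{thm-atomic}. We do not know whether $\deg P_n\le(1+\epsilon)n$ is attainable for every measure on $[-1,1]$ with infinite support.

\begin{thebibliography}{ALSU23}

\bibitem[ALSU23]{ALSU} M.~Alexis, J.~L.~Luna-Garcia, E.~T.~Sawyer and I.~Uriarte-Tuero, \emph{The T1 theorem for the Hilbert transform fails when $p$ is not $2$}, arXiv:2301.10046.

\bibitem[Boc85]{Bochkarev} S.~V.~Bochkarev, \emph{Construction of a dyadic interpolation basis in the space of continuous functions using Fej\'er kernels}, Trudy Mat. Inst. Steklov. \textbf{172} (1985), 29--59.

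\bibitem[DT87]{DitzianTotik} Z.~Ditzian and V.~Totik, \emph{Moduli of Smoothness}, Springer, 1987.

\bibitem[Fab14]{Faber} G.~Faber, \emph{\"Uber die interpolatorische Darstellung stetiger Funktionen}, Jahresber. Deutsch. Math.-Verein. \textbf{23} (1914), 192--210.

\bibitem[FS61]{FoiasSinger} C.~Foia\c s and I.~Singer, \emph{Some remarks on strongly linearly independent sequences and bases in Banach spaces}, Rev. Math. Pures Appl. \textbf{6} (1961), 589--594.

\bibitem[HMW73]{HMW} R.~Hunt, B.~Muckenhoupt and R.~Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem[JRZ71]{JRZ} W.~B.~Johnson, H.~P.~Rosenthal and M.~Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. \textbf{9} (1971), 488--506.

\bibitem[LSU12]{LSU} M.~T.~Lacey, E.~T.~Sawyer and I.~Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. \textbf{263} (2012), 305--363.

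\bibitem[LR69]{LindRos} J.~Lindenstrauss and H.~P.~Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. \textbf{7} (1969), 325--349.

\bibitem[LS94]{LorentzSahakian} R.~A.~Lorentz and A.~A.~Sahakian, \emph{Orthogonal trigonometric Schauder bases of optimal degree for $C(K)$}, J. Fourier Anal. Appl. \textbf{1} (1994), 103--112.

\bibitem[MNT86]{MNT} A.~M\'at\'e, P.~Nevai and V.~Totik, \emph{Necessary conditions for weighted mean convergence of Fourier series in orthogonal polynomials}, J. Approx. Theory \textbf{46} (1986), 314--322.

\bibitem[Muc69]{Muckenhoupt} B.~Muckenhoupt, \emph{Mean convergence of Jacobi series}, Proc. Amer. Math. Soc. \textbf{23} (1969), 306--310.

\bibitem[NS97]{NevaiShi} P.~Nevai and Y.~G.~Shi, \emph{Notes on Steklov's conjecture in $L^p$ and on divergence of Lagrange interpolation in $L^p$}, J. Approx. Theory \textbf{90} (1997), 147--152.

\bibitem[NR52]{NewmanRudin} J.~Newman and W.~Rudin, \emph{Mean convergence of orthogonal series}, Proc. Amer. Math. Soc. \textbf{3} (1952), 219--222.

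\bibitem[OO93]{OffinOskolkov} D.~Offin and K.~Oskolkov, \emph{A note on orthonormal polynomial bases and wavelets}, Constr. Approx. \textbf{9} (1993), 319--325.

\bibitem[Pol47]{Pollard} H.~Pollard, \emph{The mean convergence of orthogonal series. I}, Trans. Amer. Math. Soc. \textbf{62} (1947), 387--403.

\bibitem[Pri87]{Privalov1} A.~A.~Privalov, \emph{On the growth of the degrees of polynomial bases and the approximation of trigonometric projectors}, Mat. Zametki \textbf{42} (1987), 207--214.

\bibitem[Pri90]{Privalov2} A.~A.~Privalov, \emph{On the growth of the degrees of polynomial bases}, Mat. Zametki \textbf{48} (1990), no.~4, 69--78.

\bibitem[Ros70]{Rosenthal} H.~P.~Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem[Sko01]{Skopina} M.~A.~Skopina, \emph{Orthogonal polynomial Schauder bases in $C[-1,1]$ with optimal growth of degrees}, Sb. Math. \textbf{192} (2001), 433--454.

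\bibitem[Ste93]{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[Tem77]{Temlyakov} V.~N.~Temlyakov, \emph{Order of growth of the degrees of a polynomial basis of a space of continuous functions}, Math. Notes \textbf{22} (1977), 888--898.

\bibitem[Uly89]{Ulyanov} P.~L.~Ul'yanov, \emph{On some results and problems in the theory of bases}, Zap. Nauchn. Sem. LOMI \textbf{170} (1989), 274--284.

\end{thebibliography}
\end{document}
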